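\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\def\F{{\cal F}}
\def\H{{\cal H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Matchings vs hitting sets among half-spaces: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Moran and Pinchasi proved that if a family of half-spaces cuts out no $k$
pairwise disjoint subsets of a finite set $P\subset\R^3$, then $O(k)$ points
of $P$ hit all the nonempty subsets that it cuts out. We give a short proof,
with the explicit bound $576k$. It relies only on linear programming duality
and on the fact that a planar graph with $n$ vertices has at most $3n$ edges.
No $\epsilon$-net theorem, VC-dimension bound or fractional Helly theorem is
needed. The same argument gives the same bound for pseudo-discs in the plane.
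\end{abstract}

\section{Introduction}

Throughout, a hyper-graph $\H=(V,E)$ is finite and its edges are nonempty.
We write $\tau(\H)$ for the least number of vertices that together meet all
edges, and $\nu(\H)$ for the largest number of pairwise disjoint edges.
A \emph{fractional hitting set} is a non-negative weighting of $V$ in which
every edge has weight at least $1$. A \emph{fractional matching} is a
non-negative weighting of $E$ in which the edges through any one vertex weigh
at most $1$ in total. Let $\tau^*(\H)$ be the least total weight of the former
and $\nu^*(\H)$ the largest total weight of the latter. Linear programming
duality supplies the equality in
$$\nu(\H)\le\nu^*(\H)=\tau^*(\H)\le\tau(\H).$$

The \emph{affine sign-rank} of $\H$ is the least $d$ such that $\H$ can be
represented by points and half-spaces in $\R^d$. The main theorem of Moran and
Pinchasi~\cite{MP15} is that $\tau=O(\nu)$ when the affine sign-rank is at most
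$3$. They also reproved the corresponding bound for pseudo-discs, due to Chan
and Har-Peled~\cite{CH12}, and showed that in affine sign-rank $4$ no function
of $\nu$ bounds $\tau$. Their proof first finds an edge whose neighbors include
at most $156$ pairwise disjoint edges. It then pierces these neighbors by the
method of Alon and Kleitman~\cite{AK92}, using a fractional Helly theorem and
the $\epsilon$-net theorem of Haussler and Welzl~\cite{HW87}.

The shortest earlier route that we know of bounds the two gaps $\nu^*/\nu$ and
$\tau/\tau^*$ separately. This is the approach of~\cite{CH12}, and Keller and
Smorodinsky~\cite{KS25} give a general form of it in terms of Delaunay graphs.
The first gap yields to the sampling method of Clarkson and Shor~\cite{CS89}.
The difficulty lies in the second, where one invokes the existence of
$\epsilon$-nets of size $O(1/\epsilon)$~\cite{MSW90}. The simplest proofs of
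that result~\cite{PR08,HKSS14} (see also~\cite{KS25}) choose a maximal family of
edges with small pairwise overlaps and bound its size. They then apply the
Haussler--Welzl theorem inside each member, and deal with larger edges by
shrinking them or by summing over dyadic scales.

We keep this outline and replace its difficult part by a direct argument of one
paragraph (Lemma~\ref{lemma:hit}). After $12\tau^*$ vertices are drawn at random
from an optimal fractional hitting set, \emph{the union of all the edges not yet
hit} carries less than half of the weight on average, and induction finishes the
proof. Both gaps are then controlled by one counting inequality, applied once to
vertices and once to edges.

\section{Our results}

Given a finite point set $P$ and a family $\F$ of regions, let $\H(P,\F)$ be the
hyper-graph on $P$ whose edges are the nonempty sets $P\cap F$ with $F\in\F$.

\subsection{The case of affine sign-rank $2$ and pseudo-discs}

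Compact regions bounded by simple closed curves form a family of
\emph{pseudo-discs} if any two of the curves are disjoint or meet in exactly two
points, where they cross.

\begin{theorem}[\cite{CH12}, with an explicit constant]\label{theorem:discs}
If $P\subset\R^2$ is finite and $\F$ is a family of pseudo-discs, then
$\H=\H(P,\F)$ satisfies $\tau(\H)\le576\,\nu(\H)$.
\end{theorem}

We prove Theorem~\ref{theorem:discs} in Section~\ref{sec:discs}.

\subsection{The case of affine sign-rank $3$}

\begin{theorem}[\cite{MP15}, with an explicit constant]\label{theorem:spaces}
If $P\subset\R^3$ is finite and $\F$ is a family of half-spaces, then
$\H=\H(P,\F)$ satisfies $\tau(\H)\le576\,\nu(\H)+1$. In particular, for every
integer $k\ge1$, either $\H$ contains $k$ pairwise disjoint edges or at most
$576k$ points of $P$ hit all its edges.
\end{theorem}

Half-planes in $\R^2$ are a special case. Theorem~\ref{theorem:spaces} is proved
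in Section~\ref{sec:spaces}, independently of Section~\ref{sec:discs}. The
auxiliary theorems of~\cite{MP15} on edges with few disjoint neighbors are
neither used nor reproved here.

\subsection{The case of sparse hyper-graphs}

Both theorems come from one combinatorial statement. Let $z_1,\dots,z_n$ be a
sequence of vertices of $\H$, or a sequence of edges of $\H$, with repetitions
allowed. Two distinct indices $i,j$ form a \emph{Delaunay pair} if some edge
(respectively, some vertex) is incident to $z_i$ and $z_j$ and to no $z_k$ with
$k\notin\{i,j\}$. That edge or vertex is a \emph{witness} of the pair. Call $\H$
\emph{sparse} if, for every $n$, each sequence of length $n$ of either kind has
at most $3n$ Delaunay pairs. Deleting edges from $\H$ preserves sparsity.

\begin{theorem}\label{theorem:sparse}
Every sparse hyper-graph satisfies $\tau(\H)\le576\,\nu(\H)$.
\end{theorem}

We prove Theorem~\ref{theorem:sparse} in Section~\ref{sec:sparse}.

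\subsection{Connection to $\epsilon$-nets}

Lemma~\ref{lemma:hit} below states that $\tau\le24\tau^*$ for sparse
hyper-graphs. The edges of size at least $\epsilon|P|$ have a fractional hitting
set of total weight $1/\epsilon$, namely the uniform one. So our argument also
yields $\epsilon$-nets of size at most $24/\epsilon$ for pseudo-discs and
$24/\epsilon+1$ for half-spaces in $\R^3$.

Up to the constant, the statement of Lemma~\ref{lemma:hit} can be deduced
from~\cite{AKP21} and the quasi-uniform sampling of~\cite{CGKS12}. What we
believe to be new is its proof, which has several relatives. Sampling from the
union of the surviving edges is the principle of the active learning algorithm
of Cohn, Atlas and Ladner~\cite{CAL94}, which Kupavskii and
Zhivotovskiy~\cite{KZ17} applied to $\epsilon$-nets. Rao, Eom and
Kim~\cite{REK26} pierce rectangles in rounds that decrease $\tau^*$
geometrically, by a different argument, and a related recursion on $\nu$ appears
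in~\cite{B21}. Zhou, Cao and Zhang~\cite{ZCZ26} count Delaunay pairs along a
random order to obtain a logarithmic bound for online hitting sets.

\section{The case of sparse hyper-graphs}\label{sec:sparse}

In this section $\H=(V,E)$ is sparse. We begin with a symmetry argument of the
kind used in backwards analysis~\cite{S93}.

\begin{lemma}\label{lemma:pair}
Let $m\ge0$, and draw $m+2$ vertices, or $m+2$ edges, independently from one
distribution. The first two form a Delaunay pair with probability at most
$\frac{6}{m+1}$.
\end{lemma}

\begin{proof}
All $\binom{m+2}{2}$ pairs of indices are equally likely to be Delaunay pairs,
and at most $3(m+2)$ of them are.
\end{proof}

\begin{lemma}\label{lemma:hit}
$\tau(\H)\le24\,\tau^*(\H)$.
\end{lemma}

\begin{proof}
Use induction on $|E|$, the case $E=\emptyset$ being trivial. Let $w$ be a
fractional hitting set of total weight $W=\tau^*(\H)$, and put
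$m=\lfloor12W\rfloor$. Draw vertices $p,q,s_1,\dots,s_m$ independently from the
distribution $w/W$. Let $\H'$ consist of the edges that miss
$S=\{s_1,\dots,s_m\}$, and let $U$ be their union.

Condition on $S$ and $p$. If $p\in U$, fix an edge $e$ of $\H'$ containing $p$.
Since $w(e)\ge1$, the vertex $q$ falls in $e$ with probability at least $1/W$,
and then $e$ witnesses that $p,q$ form a Delaunay pair. As
$\Pr[p\in U]=\E[w(U)]/W$, Lemma~\ref{lemma:pair} gives
$$\frac{\E[w(U)]}{W}\cdot\frac1W\ \le\ \frac{6}{m+1}\ <\ \frac1{2W}.$$
So we can fix $S$ with $w(U)<W/2$. The restriction of $w$ to $U$ is a fractional
hitting set of $\H'$, whence $\tau^*(\H')<W/2$. In particular $\H'$ has fewer
edges than $\H$, and by induction
\[\tau(\H)\le|S|+\tau(\H')\le12W+24\cdot\frac W2=24W.\qedhere\]
\end{proof}

The next lemma is the Clarkson--Shor argument, essentially as it is used
in~\cite{CH12,KS25}.

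\begin{lemma}\label{lemma:match}
$\nu^*(\H)\le24\,\nu(\H)$.
\end{lemma}

\begin{proof}
Again use induction on $|E|$ and assume $E\ne\emptyset$. Let $y$ be a fractional
matching of total weight $W=\nu^*(\H)$, and put $m=\lfloor W/2\rfloor$. Draw
edges $e,f,g_1,\dots,g_m$ independently from the distribution $y/W$.

Condition on $e$ and $f$. If they intersect, fix a vertex $v\in e\cap f$. Each
$g_i$ contains $v$ with probability at most $1/W$. So with probability at least
$1-m/W\ge1/2$ none of them does, and then $v$ witnesses that $e,f$ form a
Delaunay pair. Lemma~\ref{lemma:pair} gives
$$\Pr[e\cap f\ne\emptyset]\ \le\ \frac{12}{m+1}\ <\ \frac{24}{W}.$$
So we can fix $e$ such that the edges meeting it, $e$ included, have total weight
less than $24$. Let $\H'$ consist of the other edges. Then $\nu^*(\H')>W-24$, and
$e$ can be added to any matching of $\H'$. By induction,
\[W<24+\nu^*(\H')\le24\,(1+\nu(\H'))\le24\,\nu(\H).\qedhere\]
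\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:sparse}]
By Lemma~\ref{lemma:hit}, duality and Lemma~\ref{lemma:match},
\[\tau(\H)\le24\,\tau^*(\H)=24\,\nu^*(\H)\le576\,\nu(\H).\qedhere\]
\end{proof}

\section{The case of affine sign-rank $2$ and pseudo-discs}\label{sec:discs}

In this section we prove Theorem~\ref{theorem:discs}. All that is needed is the
planarity of two Delaunay graphs. This is known~\cite{BPR13,K20,RR20}, and we
include a proof for completeness. We use the Hanani--Tutte
theorem~\cite{H34,T70}: a graph is planar if it has a drawing in the plane in
which any two edges without a common endpoint cross an even number of times.

Keep one pseudo-disc for each edge of $\H=\H(P,\F)$. Their boundaries form a
finite plane graph, so after a homeomorphism of the plane we may assume that they
are polygons. All paths below are polygonal and in general position.

\begin{lemma}[\cite{BPR13}]\label{lemma:even}
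Let $D,D'$ be two of the pseudo-discs. A path $\gamma\subset D$ with both ends
outside $D'$ and a path $\gamma'\subset D'$ with both ends outside $D$ cross an
even number of times.
\end{lemma}

\begin{proof}
The set $D\setminus D'$ is path-connected, so $\gamma$ can be completed to a
closed curve in $D$ by a path that avoids $\gamma'$. Both ends of $\gamma'$ lie
in the connected set $\R^2\setminus D$, which this curve misses. Hence $\gamma'$
crosses the curve an even number of times.
\end{proof}

\begin{lemma}\label{lemma:planar2}
The Delaunay pairs of a sequence of distinct vertices of $\H$, or of distinct
edges of $\H$, form a planar graph.
\end{lemma}

\begin{proof}
For vertices, join each Delaunay pair by a path inside the pseudo-disc of a
witness. Lemma~\ref{lemma:even} and the Hanani--Tutte theorem give planarity.

For edges, let $D_1,\dots,D_n$ be the corresponding pseudo-discs, and pick a
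generic point $u_i$ inside each $D_i$. For each Delaunay pair $ij$ choose a
witness $x_{ij}=x_{ji}$. Draw $ij$ as the union of a path
$\alpha_{ij}\subset D_i$ from $u_i$ to $x_{ij}$ and a path
$\alpha_{ji}\subset D_j$ from $u_j$ to $x_{ij}$.

Fix $i<k$. For Delaunay pairs $ij$ and $kl$ with $j,l\notin\{i,k\}$, let
$c(j,l)$ be the number of crossings of $\alpha_{ij}$ and $\alpha_{kl}$ modulo
$2$. If there are such pairs, fix one choice $j_0,l_0$. Lemma~\ref{lemma:even},
applied to $\alpha_{ij}\cup\alpha_{ij_0}$ and $\alpha_{kl}\cup\alpha_{kl_0}$,
gives
$$c(j,l)=a(j)+b(l),\quad\text{where } a(j)=c(j,l_0),\quad
b(l)=c(j_0,l)+c(j_0,l_0).$$
Pull a thin finger of $\alpha_{ij}$ over $u_k$ whenever $a(j)=1$, and a thin
finger of $\alpha_{kl}$ over $u_i$ whenever $b(l)=1$. Pulling a path over a point
$u_r$ changes its crossing parity with exactly those paths that start at $u_r$.
So these moves make every $c(j,l)$ zero, and do not affect the parities that
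belong to other choices of $i<k$. Compute the moves for all $i<k$ from the
original drawing and perform them. Any two disjoint Delaunay pairs then cross an
even number of times, and the Hanani--Tutte theorem applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:discs}]
Take a sequence $z_1,\dots,z_n$ of vertices or of edges, and suppose that exactly
$r$ indices carry a term that occurs more than once. If $z_i=z_j$ with $i\ne j$,
then $i$ belongs to no Delaunay pair except possibly $ij$. By
Lemma~\ref{lemma:planar2}, the other $n-r$ indices span at most $3(n-r)$ Delaunay
pairs. The total is at most $r+3(n-r)\le3n$. Thus $\H$ is sparse, and
Theorem~\ref{theorem:sparse} applies.
\end{proof}

\section{The case of half-spaces in $\R^3$}\label{sec:spaces}

In this section we prove Theorem~\ref{theorem:spaces}. Once the origin is placed
at a point of $P$, points and half-spaces play symmetric roles, and a single form
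of the classical planarity of Delaunay graphs serves for both.

\begin{lemma}\label{lemma:planar3}
Let $x_1,\dots,x_n\in\R^3$, not necessarily distinct. Join two indices $i\ne j$
if some $a\in\R^3$ satisfies $\langle a,x_i\rangle>1$, $\langle a,x_j\rangle>1$
and $\langle a,x_k\rangle<1$ for all $k\notin\{i,j\}$. The resulting graph is
planar.
\end{lemma}

\begin{proof}
Assume $n\ge3$ and fix a vector $a$ for each joined pair. The inequalities are
strict, so we may perturb the $x_i$ to make any three of them linearly
independent. Place $i$ at $x_i/\|x_i\|$ on the unit sphere, and draw each joined
pair as the shorter great-circle arc between its ends. By linear independence, no
arc passes through a third vertex, and two arcs with a common end meet only
there. If $ij$ and $kl$ are disjoint pairs, with vectors $a$ and $b$, then
$\langle a-b,\cdot\rangle$ is positive at $x_i,x_j$ and negative at $x_k,x_l$.
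The two arcs therefore lie in opposite open hemispheres and do not meet.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:spaces}]
We may assume that $P\ne\emptyset$ and, after a translation, that $0\in P$. Let
$\H_0$ consist of the edges of $\H$ that do not contain $0$. As $P$ is finite,
each edge $e$ of $\H_0$ is strictly separated by a plane from $P\setminus e$,
which contains $0$. So there is a vector $a_e$ with
$$\langle a_e,p\rangle>1\ \text{ for } p\in e,\qquad
\langle a_e,p\rangle<1\ \text{ for } p\in P\setminus e.$$
For a sequence of vertices $p_1,\dots,p_n$, apply Lemma~\ref{lemma:planar3} with
$x_i=p_i$. For a sequence of edges $e_1,\dots,e_n$, apply it with $x_i=a_{e_i}$.
In both cases the Delaunay pairs form a planar graph, so there are at most $3n$
of them. Thus $\H_0$ is sparse. The point $0$ hits all the remaining edges of
$\H$, and Theorem~\ref{theorem:sparse} gives
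\[\tau(\H)\le\tau(\H_0)+1\le576\,\nu(\H_0)+1\le576\,\nu(\H)+1.\qedhere\]
\end{proof}

\end{document}
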